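\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Lm}{\mathcal{L}}

\title{Cell decomposition in expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every NIP or NTP$_2$ expansion of Presburger arithmetic
either defines an injection $\Z^2\to\Z$, or admits a cell decomposition
and a dimension theory. In any definably complete $Z$-group, this cell
decomposition is equivalent to a condition on the definable subsets of
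the line. We deduce that an expansion of a $Z$-group without new subsets
of the line has no new definable sets at all, which answers a question of
Cluckers. We also show that every linearly bounded NIP expansion is
determined by its definable subsets of the line, which proves a conjecture
of Schulz.
\end{abstract}

\maketitle

\section{Introduction}

Cluckers \cite{Cl} answered a question of Pillay by developing a cell
decomposition and a dimension theory for Presburger sets. He also showed
that no proper expansion of Presburger arithmetic has a Presburger minimal
theory, and by Dolich and Goodrick \cite{DG} no proper expansion of
$(\Z,+,<)$ is even strong. There are nevertheless many proper expansions
with NIP, such as $(\Z,+,<,2^\N)$, and one would like to know how much of
the geometry of Presburger sets survives in them. This has been studied
for particular classes of predicates (see \cite{Sem}, \cite{LP},
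\cite{Sch1}). Here we treat all NIP and NTP$_2$ expansions at once. We
prove that an expansion of $(\Z,+,<)$ which does not interpret the weak
monadic second order theory of one successor satisfies a dichotomy
(Thm.~\ref{dichotomy}). Either it defines an injection $\Z^2\to\Z$, which
rules out any dimension theory, or it has a cell decomposition
(Thm.~\ref{cells}) and a dimension which is invariant under definable
bijections (Thm.~\ref{dimension}). The cells are the chambers of an
arrangement of hyperplanes with finitely many directions and a thin set of
constant terms, and definable maps are linear on the cells.

The hypothesis of our cell decomposition theorem involves only the
definable subsets of the line, in one model, and this model may be any
definably complete $Z$-group. In section \ref{section unary} we use this
to settle two open problems. Michaux and Villemaire \cite{MV} proved that
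an expansion of $(\Z,+,<)$ without new subsets of the line has no new
definable sets. Cluckers \cite[\S5]{Cl} proved this for any $Z$-group
under the assumption that it has no new subsets of the line in any model
of its theory, and asked whether one model is enough. Mariaule \cite{Mar}
later characterized his assumption by definable completeness and the
exchange property. We show that one model is enough
(Thm.~\ref{minimal}). Recently Schulz \cite{Sch2} conjectured that the
theorem of Michaux and Villemaire also holds over $(\N,+,k^\N)$, and
proved this for sets of sublinear growth. We prove it over every linearly
bounded NIP expansion (Thm.~\ref{MV}). It follows that automatic sets of
arbitrary arity generate only three structures in each base
(Cor.~\ref{three}).

Several ideas come from earlier work. The choice of dividing line, and the
coding of sets by paths in a perfect tree, are modelled on the work of
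Hieronymi and Walsberg \cite{HW} on expansions of the real line. The
induction on boundaries in Proposition \ref{generation} is that of
Muchnik \cite{Mu}, and local periods were first used to produce subsets
of the line in \cite{MV}. Projections of sets parametrized by a sparse set
are handled as in Friedman and Miller \cite{FM} and Schulz \cite{Sch1}.

The last section applies the results to the value groups of expansions of
$p$-adically closed fields.

\subsection{Terminology and notation}
Throughout, $G$ is a $Z$-group, that is, an ordered group elementarily
equivalent to $(\Z,+,<)$. We regard $\Z$ as a convex subgroup of $G$, and
\emph{integer} always means element of $\Z$. We put
$H=\{x\in G\mid x\geq0\}$ and $\N=\Z\cap H$. Definable means definable
with parameters, and Presburger means definable in $(G,+,<)$.

We fix an expansion $\Gm$ of $(G,+,<)$ which is \emph{definably complete}:
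each nonempty definable subset of $H$ has a least element. This is
automatic if $G=\Z$. It gives definable choice and induction for definable
properties. If $G\neq\Z$ it also gives overspill: a definable subset of
$H$ containing $\N$ contains an element outside $\N$.

We write $|x|$ for the maximum norm on $G^n$. The interval $[a,b]\subset G$
has length $b-a$. A \emph{progression} with step $v\in\Z^n\setminus\{0\}$
and length $\ell\in\N$ is a set $\{x,x+v,\ldots,x+\ell v\}\subset G^n$. A
set $X$ is \emph{$v$-periodic on} $Y$ if
$y\in X\Leftrightarrow y+v\in X$ for all $y\in Y$. A map $f$ is
\emph{linear with slope} $L$, where $L$ is a rational matrix, if
$f(x)-f(x')=L(x-x')$ on its domain.

We use quantifier elimination for $Z$-groups and two theorems from
\cite{Cl}. The domain of a Presburger map is a finite union of Presburger
sets on which the map is linear \cite[Thm.~1]{Cl}. For $G=\Z$, a
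Presburger set of dimension $d>0$ is in Presburger bijection with $\Z^d$
\cite[Thm.~4]{Cl}.

\section{Generic periodicity}

We start with a weak tameness condition on subsets of the line. We show
that it holds uniformly in families, and that it restricts the definable
sets in all dimensions.

\begin{definition}
A set $S\subset G$ is \emph{thin} if for each $r\in\N$ there is
$\ell\in\N$ such that every interval of length $\ell$ contains an interval
of length $r$ disjoint from $S$. The members of a family are
\emph{uniformly thin} if $\ell$ can be chosen to depend only on $r$.

For $A\subset G$ and an integer $m\geq1$, let $\partial_mA$ be the set of
$x$ such that exactly one of $x$, $x+m$ lies in $A$. We call $\Gm$
\emph{generically periodic} if for each definable $A\subset G$ some
$\partial_mA$ is thin. We call $A$ \emph{aperiodic} if, for every $m$, the
set $\partial_mA\cap\N$ is infinite and has bounded gaps.
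\end{definition}

Thin sets are closed under translations, negation and finite unions, and
unions of a fixed number of uniformly thin sets are uniformly thin. If $S$
is thin and $k$ is a nonzero integer, then the sets
$\{i\in G\mid a+ki\in S\}$, $a\in G$, are uniformly thin. In particular
the progressions with a given step in a thin set have bounded length. A
generically periodic structure clearly defines no aperiodic set.

\begin{lemma}\label{toeplitz}
Let $(P_s)$ be a definable family of subsets of $G$. Let $D$ be the set of
positive integers $d$ such that, for each $L\in\N$, some $P_s$ agrees with
$d\Z$ on $[0,L]$. If $D$ is infinite, then $\Gm$ defines an aperiodic set.
\end{lemma}

\begin{proof}
For $1\leq d\leq L$ in $G$, say that $s$ \emph{represents $d$ up to $L$} if
$P_s\cap[0,d-1]=\{0\}$ and $P_s$ is $d$-periodic on $[0,L-d]$. This is a
first order condition. For integers $d,L$ it says that $P_s$ agrees with
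$d\Z$ on $[0,L]$.

For $y\in\N$ let $d(y)$ be the least $d\in[1,y]$ which is represented up to
$2y$ and does not divide $2y$, if there is one. Consider the set of $y$
such that $d(y)$ exists and the remainder of $y$ modulo $d(y)$ is less than
$d(y)/2$. It is the trace on $\N$ of a definable set $A$. Indeed, if $s$
represents $d$ up to $2y$, then $d$ divides $2y$ if and only if
$2y\in P_s$, and the remainder is $y-\max(P_s\cap[0,y])$.

Fix $m\geq1$, let $d$ be the least element of $D$ not dividing $2m$, and put
$h=d!$. Let $k\in\N$ be large and $y=hk\pm m$. The integers in $[1,d]$ which
are represented up to $2y$ are then exactly those in $D$, and they divide
$2y$ if and only if they divide $2m$. Hence $d(hk+m)=d(hk-m)=d$. The two
remainders modulo $d$ are $\rho$ and $d-\rho$ with $\rho\neq0,d/2$, so
exactly one of $hk\pm m$ lies in $A$. Thus $hk-m$ or $hk$ lies in
$\partial_mA$ for all large $k$, and $A$ is aperiodic.
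\end{proof}

Let $(X_t)$ be a definable family of subsets of $G^n$. A
\emph{configuration} of the family is a limit, in the compact space of all
subsets of $\Z^n$, of sets $(X_t-a)\cap\Z^n$ with $a\in G^n$. A
\emph{period} of a configuration $\omega$ is a vector $u\in\Z^n$ with
$\omega+u=\omega$.

\begin{lemma}\label{periods}
Suppose that $\Gm$ defines no aperiodic set. For each definable family
$(X_t)$ of subsets of $G^n$ there is a finite set
$V\subset\Z^n\setminus\{0\}$ such that every configuration with a nonzero
period has a period in $V$.
\end{lemma}

\begin{proof}
For $a\in G^n$, $\rho\in H$, $0\leq j<n$ and $1\leq i\leq n$, let
$P_{t,a,\rho,j,i}$ be the set of coordinates $u_i$ of the vectors
$u\in G^n$ such that $u_1=\cdots=u_j=0$, $|u|=|u_i|$, and $X_t$ is
$u$-periodic on $a+[-\rho,\rho]^n$. These sets form a definable family.

Suppose that the lemma fails, and let $K\in\N$. There is a configuration
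$\omega$ whose group of periods $\Pi$ is nonzero and has no nonzero vector
of norm at most $K$. The rank of
$\Pi_j=\{u\in\Pi\mid u_1=\cdots=u_j=0\}$ drops by at most one when $j$
increases by one, and $\Pi_n=0$. So $\Pi_j=\Z w$ for some $j$ and some
$w\neq0$. Choose $i$ with $|w_i|=|w|>K$.

Given $L\in\N$, choose $\rho\in\N$ so large that $\omega$ is not
$u$-periodic on $[-\rho,\rho]^n$ for any $u\in\Z^n\setminus\Pi$ with
$|u|\leq L$. Choose $t,a$ such that $X_t-a$ agrees with $\omega$ on
$[-\rho-L,\rho+L]^n$. Then $P_{t,a,\rho,j,i}$ agrees with $|w|\Z$ on
$[0,L]$. As $K$ is arbitrary, Lemma \ref{toeplitz} gives an aperiodic
definable set, a contradiction.
\end{proof}

\begin{proposition}[Uniformity]\label{uniform}
Suppose that $\Gm$ defines no aperiodic set. For each definable family
$(A_t)$ of subsets of $G$ there is $m\geq1$ such that the sets
$\partial_mA_t$ are uniformly thin. In particular, $\Gm$ is generically
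periodic if and only if it defines no aperiodic set.
\end{proposition}

\begin{proof}
By Lemma \ref{periods} there is $m\geq1$ which is a period of every
periodic configuration of the family. Suppose that the $\partial_mA_t$ are
not uniformly thin, as witnessed by $r\in\N$. For $k\in H$ let $T_k$ be the
set of pairs $(t,a)$ such that every interval of length $r$ in $[a,a+k]$
meets $\partial_mA_t$. The sets $T_k$ are uniformly definable, decreasing,
and nonempty for $k\in\N$.

We claim that there is a definable $A\subset G$ which, for each $k\in\N$,
agrees on $[0,k]$ with $A_t-a$ for some $(t,a)\in T_k$. If $G\neq\Z$, then
$T_k\neq\emptyset$ for some $k\notin\N$ by overspill, and we take
$A=A_t-a$ with $(t,a)\in T_k$. Let $G=\Z$. Call a binary word of length $k$
\emph{viable} if, for every $k'$, it is the indicator function of $A_t-a$
on $[0,k-1]$ for some $(t,a)\in T_{k'}$. The empty word is viable, prefixes
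of viable words are viable, and each viable word has a viable proper
extension by the pigeonhole principle. Hence the lexicographically least
viable words of the various lengths extend one another. They determine a
set $A\subset\N$ as required. It is definable, because words are coded by
triples $(t,a,k)$, and viability and the lexicographic order are first
order conditions on the codes. This proves the claim.

Every interval of length $r$ in $\N$ meets $\partial_mA$. Since $A$ is not
aperiodic, there is $m'$ such that $A$ is $m'$-periodic on arbitrarily long
intervals in $\N$. A limit of translates of $A$ to the midpoints of these
intervals is a configuration of $(A_t)$ which has period $m'$ but not period
$m$. This contradicts the choice of $m$.
\end{proof}

\begin{cor}\label{lines}
Let $\Gm$ be generically periodic, let $(X_t)$ be a definable family of
subsets of $G^n$, and let $v\in\Z^n\setminus\{0\}$. There is $m\geq1$ with
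the following property. Given finitely many members of the family and
$r\in\N$, each sufficiently long progression with step $v$ contains a
progression with step $v$ and length $r$ on which all these members are
$mv$-periodic.
\end{cor}

\begin{proof}
Apply Proposition \ref{uniform} to the sets $\{j\in G\mid x+jv\in X_t\}$.
\end{proof}

\begin{definition}
A set $X\subset G^n$ is \emph{scattered} if, for each
$v\in\Z^n\setminus\{0\}$, the progressions with step $v$ in $X$ have
bounded length.
\end{definition}

\begin{proposition}\label{generation}
Let $\Gm$ be generically periodic, and let $\Gm_0$ be the expansion of
$(G,+,<)$ by all scattered $\Gm$-definable sets. Then every
$\Gm$-definable set is $\Gm_0$-definable.
\end{proposition}

\begin{proof}
For $X\subset G^n$ definable, $V\subset\Z^n\setminus\{0\}$ finite and
$\rho\in\N$, let $Z(X,V,\rho)$ be the set of $x\in X$ such that $X$ is not
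$u$-periodic on $x+[-\rho,\rho]^n$ for any $u\in V$. Say that $V$
\emph{controls} $X$ if $Z(X,V,\rho)$ is scattered for all $\rho$.

We first show that the set $V$ given by Lemma \ref{periods} for $X$
controls $X$. Suppose that $Z(X,V,\rho)$ contains arbitrarily long
progressions with step $v$. Apply Corollary \ref{lines} to the family of
translates of $X$. We obtain $m$ such that, for each $\rho'\in\N$, there is
$x\in Z(X,V,\rho)$ with $X$ being $mv$-periodic on $x+[-\rho',\rho']^n$. A
limit of the sets $(X-x)\cap\Z^n$, as $\rho'\to\infty$, is a configuration
with period $mv$ and without a period in $V$. This is a contradiction.

We now show that $X$ is $\Gm_0$-definable, by induction on $n$ and then on
the size of a set $V$ controlling $X$. The case $n=0$ is trivial. If
$V=\emptyset$, then $X=Z(X,V,0)$ is scattered. Otherwise take $v\in V$ and
put
\[
X^+=\{x\in X\mid x+v\notin X\},\qquad X^-=\{x\in X\mid x-v\notin X\}.
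\]
Let $x\in X^\pm$, and suppose that $X$ is $u$-periodic on the cube of
radius $\rho+|v|$ around $x$. Then $u\neq v$, and $X^\pm$ is $u$-periodic on
the cube of radius $\rho$ around $x$. Hence
\[
Z(X^\pm,V\setminus\{v\},\rho)\subset Z(X,V,\rho+|v|).
\]
So $V\setminus\{v\}$ controls $X^+$ and $X^-$, and both sets are
$\Gm_0$-definable.

Choose $i$ with $v_i\neq0$ and let $B=\{x\mid 0\leq x_i<|v_i|\}$. The set
$X\cap B$ is $\Gm_0$-definable by induction on $n$. Each point of $G^n$ is
uniquely of the form $b+jv$ with $b\in B$ and $j\in G$. Let $j\geq0$. By
definable completeness, $b+jv\in X$ if and only if there is $j_0\in[0,j]$
such that
\[
b+j_0v\in X^-\cup(X\cap B)\quad\mbox{and}\quad
b+j'v\notin X^+\ \mbox{ for } j_0\leq j'<j.
\]
The case $j\leq0$ is symmetric. Thus $X$ is $\Gm_0$-definable.
\end{proof}

\section{Cell Decomposition Theorem}

One further condition on subsets of the line gives a complete description
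of the definable sets and maps.

\begin{definition}
We call $\Gm$ \emph{generically linear} if it is generically periodic and
the difference set $S-S$ is thin for each thin definable $S\subset G$.
\end{definition}

In that case the thin definable sets are closed under sums, since
$S+T\subset U-U$ for $U=S\cup(-T)$.

\begin{definition}
An \emph{arrangement} in $G^n$ is a triple $(\Lambda,m,S)$, where $\Lambda$
is a finite set of linear forms with integer coefficients, $m\geq1$ is an
integer, and $S\subset G$ is thin and definable. For $y\in G$ let
$\lfloor y\rfloor_S$ be the largest element of $S$ which is at most $y$, or
$-\infty$ if there is none. Two points $x,x'\in G^n$ lie in the same
\emph{chamber} if $x\equiv x'\pmod m$ and
$\lfloor\lambda(x)\rfloor_S=\lfloor\lambda(x')\rfloor_S$ for all
$\lambda\in\Lambda$.
\end{definition}

A chamber thus has the form
\begin{equation}\label{chamber}
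\{x\in G^n\mid x\equiv c\pmod m,\quad
s_\lambda\leq\lambda(x)<s'_\lambda\ \mbox{ for }\lambda\in\Lambda\},
\end{equation}
with $s_\lambda,s'_\lambda$ consecutive in $S\cup\{\pm\infty\}$. So the
chambers are members of finitely many Presburger families, with parameters
taken from $S$. Any two arrangements have the common refinement
$(\Lambda\cup\Lambda',mm',S\cup S')$.

\begin{theorem}[Cell Decomposition]\label{cells}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Gm$ is generically linear.
\item[(ii)] For each definable $X\subset G^n$ and each definable
$f:X\to G^k$ there is an arrangement such that $X$ is a union of chambers,
$f$ is linear on each of these chambers, and only finitely many slopes
occur.
\end{itemize}
\end{theorem}

We first identify the only way in which a generically periodic structure
can fail to be generically linear.

\begin{proposition}\label{steep}
For generically periodic $\Gm$ the following are equivalent.
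\begin{itemize}
\item[(i)] $\Gm$ is generically linear.
\item[(ii)] There is no definable $\varphi:J\to H$, with $J\supset\N$ an
initial segment of $H$, such that $\varphi(z+1)-\varphi(z)>z$ whenever
$z,z+1\in J$.
\item[(iii)] The projection of a scattered definable set to any one
coordinate is thin.
\end{itemize}
\end{proposition}

\begin{proof}
(iii)$\Rightarrow$(i). If $S$ is thin, then
$\{(s,s',s-s')\mid s,s'\in S\}$ is scattered, because the step of a
progression in it is nonzero in one of the first two coordinates.

(i)$\Rightarrow$(ii). Suppose that $\varphi$ exists. For each $r\in\N$, the
image of $\varphi$ is the union of a finite set and a set whose points are
more than $r$ apart. So it is thin, and the same holds for the image of
$z\mapsto\varphi(z)+z$. The union $S$ of the two images is thin and
$S-S\supset\N$, contradicting (i).

(ii)$\Rightarrow$(iii). Let $D\subset G^{1+k}$ be scattered and definable,
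and suppose that its first projection $A$ is not thin. Choose a definable
$f:G\to G^k$ with $(x,f(x))\in D$ for $x\in A$. Choose $m_0$ with
$\partial_{m_0}A$ thin. There are arbitrarily long intervals in which $A$
has bounded gaps, and these contain long intervals disjoint from
$\partial_{m_0}A$. So $A$ contains arbitrarily long progressions with step
$m_0$.

Apply Corollary \ref{lines}, with $v=m_0$, to the family
\[
E_{i,d,e}=\{x\in G\mid f_i(x+d)-f_i(x)>e\},\qquad
1\leq i\leq k,\quad d,e\in G.
\]
We obtain a multiple $m$ of $m_0$ with the following property. For each
$K\in\N$ there is a progression in $A$ with step $m$ and length $K$ which,
for all $i$ and $-K-1\leq e\leq K$, is contained in $E_{i,m,e}$ or is
disjoint from it. Along this progression each increment $f_i(x+m)-f_i(x)$,
truncated to $[-K-1,K+1]$, is a constant $w_i(K)$. Pass to a subsequence
of the $K$ on which each $w_i(K)$ is constant or tends to $\pm\infty$. If
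all are constant, then $D$ contains arbitrarily long progressions with
step $(m,w_1,\ldots,w_k)$, which is impossible. So one of them tends to
$\pm\infty$, and we put $g=\pm f_i$ accordingly.

For $z\in H$ call $a\in G$ \emph{$z$-steep} if
\[
g(a+m(j+1))-g(a+mj)>z\qquad\mbox{for all } 0\leq j<z.
\]
The set $J$ of those $z$ for which a $z$-steep point exists is a definable
initial segment of $H$, and it contains $\N$ by the choice of $g$. For
$z\in J$ put
\[
\varphi(z)=\min\{g(a+mz)-g(a)\mid a\mbox{ is $z$-steep}\}.
\]
The minimum exists because these values lie in $H$. A point $a$ at which
$\varphi(z+1)$ is attained is also $z$-steep, so
$\varphi(z+1)>g(a+mz)-g(a)+z\geq\varphi(z)+z$. This contradicts (ii).
\end{proof}

\begin{lemma}\label{families}
Let $\Gm$ be generically linear, let $S\subset G$ be thin and definable,
and let $(C_d)_{d\in G^k}$ be a Presburger family of subsets of $G^n$.
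There is an arrangement such that each $C_d$ with $d\in S^k$ is a union of
chambers.
\end{lemma}

\begin{proof}
By quantifier elimination, the condition $x\in C_d$ is a Boolean
combination of congruences to a single modulus $m$ and of finitely many
inequalities $\lambda(x)\geq\nu(d)+c$. Here $\lambda,\nu$ are integer linear
forms and $c\in G$. Let $\Lambda$ consist of the forms $\lambda$, and let
$S'$ be the union of the sets $\nu(S^k)+c$. Then $S'$ is definable and
thin. For $s\in S'$ we have $\lambda(x)\geq s$ if and only if
$\lfloor\lambda(x)\rfloor_{S'}\geq s$. So $(\Lambda,m,S')$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
Assume (i). Call a definable set \emph{adapted} if it is a union of
chambers of some arrangement. Adapted sets are closed under Boolean
operations, permutations of coordinates and products with $G$. They are
also closed under projections. Indeed, by (\ref{chamber}) the projections
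of the chambers of $(\Lambda,m,S)$ are members of finitely many Presburger
families with parameters from $S$, so Lemma \ref{families} applies.
Presburger sets are adapted by the same lemma. A scattered definable set is
contained in $S^n$ for a thin definable $S$, by Proposition \ref{steep}. It
is therefore adapted, by Lemma \ref{families} for the family of singletons.
Proposition \ref{generation} now shows that every definable set is adapted.

Apply this to the graph $\Gamma$ of $f$. It is a union of sets $C_d$, taken
from finitely many Presburger families, with $d$ a tuple from a thin
definable set $S$. For each of these families define a Presburger map $F$
by putting $F(d,x)=y$ if $y$ is the only point with $(x,y)\in C_d$. Split
the domain of $F$ into finitely many Presburger sets $A$ on which $F$ is
linear. By Lemma \ref{families} there is one arrangement for which all the
fibers $A_d$, with $d$ a tuple from $S$, are unions of chambers. The set
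$X$ is the union of those fibers $A_d$ for which $C_d\subset\Gamma$. On such
a fiber $f$ equals $F(d,\cdot)$, whose slope depends only on $A$. This
proves (ii).

Assume (ii), and consider an arrangement $(\Lambda,m,S)$ in $G$. If $x$ and
$x+m$ lie in different chambers, then $\lambda(x)$ is within distance
$m|\lambda(1)|$ of $S$ for some nonzero $\lambda\in\Lambda$. So the set of
such $x$ is thin, and it follows that $\Gm$ is generically periodic. It also
follows that, for a definable function $\varphi$ whose domain contains
$\N$, the increment $\varphi(z+m)-\varphi(z)$ takes the same integer value
at infinitely many $z\in\N$, for a suitable $m$. So condition (ii) of
Proposition \ref{steep} holds.
\end{proof}

\section{Dimension theory for generically linear expansions}

In this section $\Gm$ is generically linear.

\begin{definition}
Let $v_1,\ldots,v_d\in\Z^n$ be linearly independent. A \emph{grid} with
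steps $v_1,\ldots,v_d$ and size $\ell\in\N$ is a set
$\{x+\sum_j i_jv_j\mid 0\leq i_j\leq\ell\}$. The \emph{dimension} $\dim X$
of a nonempty definable $X\subset G^n$ is the largest $d$ such that $X$
contains grids of every size with the same steps $v_1,\ldots,v_d$. We put
$\dim\emptyset=-\infty$.
\end{definition}

Thus $\dim G^n=n$, and the nonempty scattered sets are the sets of
dimension $0$.

\begin{lemma}\label{grids}
Fix an arrangement $(\Lambda,m,S)$, steps $v_1,\ldots,v_d$ and $r\in\N$.
Each sufficiently large grid with these steps contains a grid with steps
$mv_1,\ldots,mv_d$ and size $r$ which lies in one chamber.
\end{lemma}

\begin{proof}
Let $\Lambda'$ consist of the forms in $\Lambda$ which do not vanish on all
the $v_j$. Choose $w\in\sum_j\N v_j$ with $\lambda(w)\neq0$ for all
$\lambda\in\Lambda'$. Let $c\in\N$ bound all $|\lambda|$,
$\lambda\in\Lambda'$, on $\sum_j[0,rm]v_j$. The sets
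\[
\{i\in G\mid\lambda(x+iw)\in S+[-c,c]\mbox{ for some }\lambda\in\Lambda'\},
\qquad x\in G^n,
\]
are uniformly thin. So each of them misses some $i\in[0,\ell]$, with
$\ell\in\N$ independent of $x$. For such an $i$, the grid based at $x+iw$
with steps $mv_j$ and size $r$ lies in one chamber.
\end{proof}

\begin{theorem}[Dimension]\label{dimension}
Let $X,Y$ be definable sets and let $f$ be a definable map on $X$.
\begin{itemize}
\item[(i)] If $X,Y\subset G^n$, then $\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item[(ii)] $\dim f(X)\leq\dim X$, with equality if $f$ is injective.
\item[(iii)] $\dim(X\times Y)=\dim X+\dim Y$.
\end{itemize}
In particular there is no definable injection $G^2\to G$.
\end{theorem}

\begin{proof}
For (i), apply Lemma \ref{grids} to an arrangement for which both $X$ and
$Y$ are unions of chambers.

For (ii), choose a definable section $g:f(X)\to X$ of $f$ and apply Theorem
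\ref{cells} to $g$. Let $d=\dim f(X)$. By Lemma \ref{grids}, $f(X)$ contains
arbitrarily large grids, with fixed steps $mv_1,\ldots,mv_d$, on which $g$
is linear. As there are finitely many slopes, one slope $L$ occurs for
arbitrarily large grids. The vectors $L(mv_j)$ are integral, and they are
linearly independent because $g$ is injective. So $X$ contains arbitrarily
large grids with these $d$ steps. If $f$ is injective, apply the inequality
to its inverse as well.

In (iii) the inequality $\geq$ is clear. Suppose that $X\times Y$ contains
grids of every size with steps $(v_j,w_j)$, $j=1,\ldots,d$. Choosing a
basis among the $v_j$ shows that $\dim X$ is at least the rank of the
$v_j$, and likewise for $Y$ and the $w_j$. The two ranks add up to at least
$d$.
\end{proof}

\begin{remark}
For Presburger subsets of $\Z^n$ this is the dimension of \cite{Cl}, by
(ii) and \cite[Thm.~4]{Cl}.
\end{remark}

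\section{The dichotomy}

We now take $G=\Z$ and write $\Zm$ for an expansion of $(\Z,+,<)$. Let
$\mathcal W$ be the two-sorted structure consisting of $\N$ with the
successor function, the finite subsets of $\N$, and the membership
relation. Its theory is the weak monadic second order theory of one
successor. It has TP$_2$, and hence the independence property, as witnessed
by the formula $x\cap y=z$: use disjoint sets $y$ for the rows, and
distinct subsets $z$ of $y$ within each row.

\begin{proposition}\label{monadic}
If $\Zm$ is not generically periodic, then $\Zm$ interprets $\mathcal W$.
\end{proposition}

\begin{proof}
By Proposition \ref{uniform} there is an aperiodic definable set. Let
$\omega$ be its indicator function on $\N$, regarded as an infinite word.
For each $m$, the factors of $\omega$ with period $m$ have bounded length.
We code a finite factor by its position and its length. Equality of factors
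and the prefix relation are then definable.

Let $T$ be the set of factors $u$ with the following property: for some
$\ell$, there are arbitrarily long factors of $\omega$ in which every factor
of length $\ell$ contains $u$. This is a definable condition. Let $\Omega$ be
the subshift of two-sided words all of whose finite factors occur in
$\omega$. By compactness, $u\in T$ if and only if $u$ occurs in a minimal
subshift of $\Omega$. So $T$ is a nonempty tree under the prefix relation,
and it has no leaves.

Call $u\in T$ \emph{branching} if $u0$ and $u1$ both lie in $T$. We claim
that each $u\in T$ is a prefix of a branching word. If not, there is only
one infinite branch of $T$ through $u$. A point of a minimal subshift
containing $u$ has two occurrences of $u$, and the tails starting at these
occurrences are both equal to that branch. The branch is then periodic,
contrary to the choice of $\omega$. This proves the claim.

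Since $T$ has finitely many words of each length, there is for each $n$ a
least $g(n)>n$ such that every word of length $g(n)$ in $T$ has a branching
prefix with length in $[n,g(n)-1]$. The function $g$ is definable.

Let $\beta=\beta_0\beta_1\cdots$ be the infinite branch of $T$ determined by
the following rule. Suppose that the prefix of length $n$ is branching.
Then $\beta_n=0$ if there is $e<n$ such that the prefix of length $e$ is
branching, $\beta_e=1$ and $n<g(e)$. Otherwise $\beta_n=1$. That a word in
$T$ obeys this rule at each position is a first order condition, so $\beta$
is definable. Let $E$ be the set of $n$ such that the prefix of length $n$
is branching and $\beta_n=1$. Then $E$ is definable and infinite, and
$g(e)\leq e'$ whenever $e<e'$ lie in $E$.

For $w\in T$, let $F_w$ be the set of $e\in E$ such that $w$ has length at
least $g(e)$, and the first branching prefix of $w$ of length at least $e$
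is followed by the letter $1$. The sets $F_w$ form a definable family of
finite subsets of $E$. The intervals $[e,g(e)-1]$, $e\in E$, are disjoint,
and every branch of $T$ has a free choice in each of them. So every finite
subset of $E$ is of the form $F_w$. Together with the successor function on
$E$, this interprets $\mathcal W$.
\end{proof}

\begin{theorem}[Dichotomy]\label{dichotomy}
Let $\Zm$ be an expansion of $(\Z,+,<)$ which does not interpret
$\mathcal W$, for instance one with NIP or NTP$_2$. Then $\Zm$ is
generically periodic, and exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Zm$ defines an injection $\Z^2\to\Z$.
\item[(ii)] $\Zm$ is generically linear. It thus has the cell decomposition
of Theorem \ref{cells} and the dimension theory of Theorem \ref{dimension}.
\end{itemize}
\end{theorem}

\begin{proof}
Generic periodicity follows from Proposition \ref{monadic}, and the two
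cases exclude each other by Theorem \ref{dimension}. If (ii) fails, then
Proposition \ref{steep} gives a definable $\varphi:\N\to\N$ with
$\varphi(z+1)-\varphi(z)>z$. The map $(z,y)\mapsto\varphi(z)+y$ is injective
on $\{(z,y)\mid 0\leq y\leq z\}$, and this set is in Presburger bijection
with $\Z^2$.
\end{proof}

\begin{remark}
In case (i) the structure is still generated by its scattered sets, by
Proposition \ref{generation}. We do not obtain a normal form for the
definable sets in that case.
\end{remark}

\section{Expansions without new subsets of the line}\label{section unary}

Whether a structure is generically linear depends only on its definable
subsets of the line. We first use this to answer the question of
\cite[\S5]{Cl}. Here $G$ is again an arbitrary $Z$-group.

\begin{theorem}\label{minimal}
Let $(G,\Lm)$ be an expansion of a $Z$-group in which every definable
subset of $G$ is a Presburger set. Then every definable subset of $G^n$ is
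a Presburger set, for all $n$.
\end{theorem}

\begin{proof}
Each definable $A\subset G$ is a finite union of intervals, possibly
unbounded, intersected with congruence classes. Hence $(G,\Lm)$ is
definably complete, $\partial_mA$ is finite for a suitable $m$, and $A$ is
thin only if it is finite. So $(G,\Lm)$ is generically linear, and each
arrangement has finitely many chambers. By Theorem \ref{cells}, every
definable set is a finite union of Presburger sets of the form
(\ref{chamber}).
\end{proof}

Following \cite{Sch2}, we say that $\Zm$ has the
\emph{Michaux--Villemaire property} if every expansion of $\Zm$ with the
same definable subsets of $\Z$ has the same definable subsets of $\Z^n$ for
all $n$.

\begin{definition}
A set $S\subset\Z$ is \emph{porous} if there is an integer $c$ such that,
for all $r\geq1$, every interval of length $cr$ contains an interval of
length $r$ disjoint from $S$. We call $\Zm$ \emph{linearly bounded} if each
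definable function $f:\N\to\N$ satisfies $f(x)=O(x)$.
\end{definition}

In a linearly bounded structure every thin definable set is porous, since
the least $\ell$ in the definition of thinness is a definable function of
$r$.

\begin{theorem}\label{MV}
Let $\Zm$ be an NIP expansion of $(\Z,+,<)$ in which every thin definable
subset of $\Z$ is porous. Then $\Zm$ has the Michaux--Villemaire property.
In particular, every linearly bounded NIP expansion has this property.
\end{theorem}

We need uniform definability of types over finite sets
\cite[Thm.~15]{CS}. It says that in a structure with NIP, for each formula
$\psi(x,y)$ there is a formula $\theta(y,z)$ with the following property.
For each $a$ and each finite set $B$ with at least two elements, there is a
tuple $b$ from $B$ such that $\psi(a,y)\Leftrightarrow\theta(y,b)$ for all
$y\in B$.

\begin{lemma}\label{coding}
Let $\Zm$ be as in Theorem \ref{MV} and generically linear. For each thin
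definable $S\subset\Z$ and each $k$ there is a definable injection
$S^k\to\Z$.
\end{lemma}

\begin{proof}
We may assume that $S$ is infinite. Passing to absolute values and
recording the signs separately, we may also assume $S\subset\N$. Let $T$ be
the set of distances between consecutive elements of $S$. It is unbounded,
and it is thin because $T\subset S-S$. Let $c\geq2$ be a porosity constant
for both $S$ and $T$, and put
\[
R=\{r\in T\mid T\mbox{ has no element }t\mbox{ with } r<t\leq r+r/c\}.
\]
We claim that
\begin{equation}\label{scales}
\mbox{for each $t\in T$ there is $r\in R$ with } t\leq r\leq ct.
\end{equation}
Indeed, $[t,t+ct]$ contains an interval $[b,b+t]$ disjoint from $T$, and
$t<b\leq ct$. The largest element $r$ of $T$ below $b$ is as required.

For $r\in\N$, an \emph{$r$-cluster} is a maximal run of consecutive
elements of $S$ with gaps at most $r$. For $r\geq1$ it has diameter less
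than $cr$, by porosity. For $r\in R$, let $r^-$ be the predecessor of $r$ in
$R$, or $0$ if there is none. By (\ref{scales}), a gap $t$ with
$r^-<t\leq r$ satisfies $t\geq r/c$. Hence an $r$-cluster consists of at
most $c^2$ many $r^-$-clusters. For $x\in S$ and $r\in R$, let
$\delta(x,r)<c^2$ be the number of $r^-$-clusters which precede that of $x$
inside the $r$-cluster of $x$. Being a bounded count, $\delta$ is definable.

The function $\delta(x,\cdot)$ determines $x$. For if $x\neq x'$, and
$r\in R$ is least such that $x,x'$ lie in one $r$-cluster, then
$\delta(x,r)\neq\delta(x',r)$. Let $\rho(x)$ be the second smallest element
of $R$ which is at least $x$. Then $\delta(x,r)=0$ for $r>\rho(x)$.

For each $j<c^2$, apply uniform definability of types to the formula
$\delta(x,r)=j$, obtaining $\theta_j$. For each $x\in S$ there are tuples
$b_j$ from $B=R\cap[0,\rho(x)]$ such that
$\delta(x,r)=j\Leftrightarrow\theta_j(r,b_j)$ for all $r\in B$. The tuple
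$(\rho(x),b_0,\ldots,b_{c^2-1})$ determines $\delta(x,\cdot)$, and hence
$x$. Taking the lexicographically least such tuple gives a definable
injection of $S$ into a power of $R$.

It remains to inject $R^N$ into $\Z$. On tuples $r_1\geq\cdots\geq r_N$ from
$R$, the map $\sum_i(c+1)^{N-i}r_i$ is injective. Indeed, if two such tuples
first differ at the index $i$, with $r_i<r_i'$, then
\[
(c+1)^{N-i}(r_i'-r_i)>(c+1)^{N-i}r_i/c\geq\sum_{j>i}(c+1)^{N-j}r_j.
\]
For an arbitrary tuple, sort it, multiply the resulting value by $N!$, and
add the index in $[0,N!-1]$ of the first permutation which sorts it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MV}]
Let $\Em$ be an expansion of $\Zm$ with the same definable subsets of $\Z$,
and let $X\subset\Z^n$ be $\Em$-definable. If $\Zm$ defines an injection
$\Z^2\to\Z$, it defines an injection $\iota:\Z^n\to\Z$. Then $\iota(X)$ is
$\Zm$-definable, and so is $X$.

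Otherwise $\Zm$ is generically linear by Theorem \ref{dichotomy}, and
therefore so is $\Em$. By Theorem \ref{cells} for $\Em$, the set $X$ is a
finite union of sets $\bigcup_{d\in D}C_d$. Here $(C_d)$ is a Presburger
family, $S\subset\Z$ is thin and $\Em$-definable, and
$D=\{d\in S^k\mid C_d\subset X\}$. The set $S$ is $\Zm$-definable, so Lemma
\ref{coding} gives a $\Zm$-definable injection $\iota:S^k\to\Z$. As before
$\iota(D)$ is $\Zm$-definable, hence so are $D$ and $X$.
\end{proof}

We identify expansions of $(\N,+)$ with expansions of $(\Z,+,<)$ in the
usual way. The next statement is the conjecture of \cite{Sch2}.

\begin{cor}\label{schulz}
For $k\geq2$ the structure $(\N,+,k^\N)$ has the Michaux--Villemaire
property.
\end{cor}

\begin{proof}
This structure has NIP by \cite{LP}. Its definable functions are
$k$-automatic, hence linearly bounded by the pumping lemma (see
\cite[\S3]{Sch2}).
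\end{proof}

As was pointed out in \cite{Sch2}, this extends the dichotomy of \cite{BBS}
to all arities. We write $V_k(x)$ for the largest power of $k$ dividing
$x$.

\begin{cor}\label{three}
Let $X\subset\N^n$ be $k$-automatic. Then $(\N,+,X)$ has the same definable
sets as one of $(\N,+)$, $(\N,+,k^\N)$ and $(\N,+,V_k)$.
\end{cor}

\begin{proof}
The $k$-automatic sets are the sets definable in $(\N,+,V_k)$
\cite{BHMV}. If $X$ is not Presburger, then $(\N,+,X)$ defines $k^\N$ by
\cite{Bes}. If moreover $X$ is not definable in $(\N,+,k^\N)$, then by
Corollary \ref{schulz} the structure $(\N,+,X)$ defines a subset of $\N$
which is not definable in $(\N,+,k^\N)$. This subset is $k$-automatic, so
it defines $V_k$ over $(\N,+)$ by \cite[Thm.~1.1]{BBS}.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{MV} holds without the porosity
assumption.
\end{remark}

\section{Application to $p$-adic fields}

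Let $K$ be a $p$-adically closed field with value group $G$, and let
$\bar v:(K^\times)^n\to G^n$ be the coordinatewise valuation. In
\cite[Thm.~6]{Cl} it is shown that $\bar v(X)$ is a Presburger set for all
definable $X$, provided that every model of the theory is p-minimal. The
results above give information under weaker assumptions.

\begin{theorem}\label{padic}
Let $(K,\Lm)$ be an expansion of $K$.
\begin{itemize}
\item[(i)] If every definable subset of $K$ is semi-algebraic, then
$\bar v(X)$ is a Presburger set for each definable
$X\subset(K^\times)^n$.
\item[(ii)] Suppose that $K$ is a finite extension of $\Q_p$ and that
$(K,\Lm)$ has NIP or NTP$_2$. Then either there is a definable injection
$G^2\to G$, or each set $\bar v(X)$ is a union of chambers of an
arrangement.
\end{itemize}
\end{theorem}

\begin{proof}
A subset of $G^n$ which is definable in the two-sorted structure $(K,G)$ is
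the image under $\bar v$ of its preimage. So the sets $\bar v(X)$ are exactly
the definable sets of the structure induced on $G$. In case (i) its
definable subsets of $G$ are images of semi-algebraic subsets of
$K^\times$. These are Presburger sets by $p$-adic cell decomposition (see
the proof of \cite[Thm.~6]{Cl}), so Theorem \ref{minimal} applies. In case
(ii) the induced structure does not interpret $\mathcal W$, and Theorem
\ref{dichotomy} applies.
\end{proof}

\end{document}
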